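\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\Ls}{\mathcal{L}_s}

\title[Entropy decay by transport in space-time]{Entropy decay for underdamped Langevin dynamics:\\ a short proof by transport in space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu proved that underdamped Langevin dynamics with a convex potential and log-Sobolev constant $\rho$ converges in relative entropy at an explicit rate of order $\sqrt\rho$. We give a short proof with the same constants and without growth assumptions. Earlier proofs differentiate in time a functional built from a moving optimal transport map. We instead treat time as one more position coordinate, whose velocity is $1$, and apply a static HWI-type inequality once, in dimension $d+1$.
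\end{abstract}

\maketitle

\section{Introduction}

Let $U\in C^\infty(\R^d)$ be convex, normalized so that $\mu_x=e^{-U}\ud x$ is a probability measure. Let $\kappa$ be the standard Gaussian measure on $\R^d$, and put $\mu=\mu_x\otimes\kappa$. For $\gamma>0$, let $p_t$ be the law of the solution of
\begin{equation}\label{sde}
\mathrm dX_t=V_t\ud t,\qquad
\mathrm dV_t=-\nabla U(X_t)\ud t-\gamma V_t\ud t+\sqrt{2\gamma}\ud B_t .
\end{equation}
Write $\Ent(\cdot\mid\cdot)$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. The logarithmic Sobolev inequality with constant $\rho>0$ says that, for all probability densities $q$ with respect to $\mu_x$,
\begin{equation}\label{lsi}
\Ent(q\mu_x\mid\mu_x)\le\frac1{2\rho}\int\frac{|\nabla q|^2}{q}\ud\mu_x .
\end{equation}
By the Otto--Villani theorem \cite{OV}, it implies Talagrand's inequality: for all such $q$,
\begin{equation}\label{T2}
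W_2^2(q\mu_x,\mu_x)\le\frac2\rho\Ent(q\mu_x\mid\mu_x).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{lsi}, or only \eqref{T2}. Let $\gamma=\Gamma\sqrt\rho$ with $\Gamma>0$, and let
$0<\theta\le\min\{\frac{\Gamma}{12},\frac1{4\Gamma}\}$.
If $\Ent(p_0\mid\mu)<\infty$, then for all $t\ge0$,
\begin{equation}\label{decay}
\begin{aligned}
\Ent(p_t\mid\mu)&\le(1+2\theta)^{-\lfloor\sqrt\rho\,t/4\rfloor}\Ent(p_0\mid\mu)\\
&\le\frac{1+\theta}{1-\theta}\exp\Bigl(-\frac{\theta}{2(1+\theta)}\sqrt\rho\,t\Bigr)\Ent(p_0\mid\mu).
\end{aligned}
\end{equation}
\end{theorem}

\subsection*{Previous results}
In $L^2$, the optimal square-root rate for convex potentials is due to Cao, Lu and Wang \cite{CLW}, who built on \cite{AAMN}. The last bound in \eqref{decay} is the main theorem of Lu \cite[Theorem 2.3]{Lu}. It is proved there under \eqref{lsi} and the polynomial growth conditions of H\'erau and Nier \cite{HN}.

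Li and Lu developed Lu's method into a space-time log-Sobolev inequality \cite{LL1} and a space-time HWI inequality \cite{LL2}. The second of these papers needs no growth conditions, assumes only \eqref{T2}, and also covers some semiconvex potentials. For convex $U$ it gives the decay factor $\exp(-c\min\{\rho\gamma t^3,\gamma t,\rho t/\gamma\})$ with a universal $c>0$. Accelerated entropy bounds for randomized Hamiltonian Monte Carlo were obtained in \cite{MW,MSWW}.

The proofs in \cite{Lu,LL1,LL2} transport the law of $X_t$ to $\mu_x$ at each time by a Brenier map $T_t$, and differentiate $\E[V_t\cdot(X_t-T_t(X_t))]$ in $t$. Because the map moves, they need a second-order (``acceleration'') inequality for $W_2^2$ along the curve of marginals. That inequality is proved for sufficiently regular curves. The regularity is then obtained from global weighted hypoelliptic estimates in \cite{Lu}, and from approximations of the whole path in \cite{LL1,LL2}.

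\subsection*{What is new}
The contribution of this paper is the proof. We observe the process at an independent random time $\tau$ with a log-concave density $w$, and regard $(\tau,X_\tau)$ as a position in $\R^{1+d}$ with velocity $(1,V_\tau)$. It\^o's formula gives an integration by parts identity for the law of this position. A static inequality, Lemma~\ref{hwi}, turns that identity into a bound on its entropy relative to $w\ud t\otimes\mu_x$, which is exactly the time average of the spatial entropy. The extra velocity $1$ is not Gaussian, but the lemma sees only uncentered second moments, and these have the right trace and determinant.

No transport map or distance is differentiated along the evolution. So the proof needs no modified entropy, no first or second variation of $W_2$, no characteristic flow, and no class of regular paths. It reaches Lu's explicit constants under the weaker hypotheses that \cite{LL2} uses in the convex case.

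Several ideas are borrowed. Pairing the velocity with a Brenier displacement is Lu's idea \cite{Lu}. The proof of Lemma~\ref{hwi} is Cordero-Erausquin's transport argument \cite{CE} with a matrix weight inserted. Testing a mass--momentum tensor against a Brenier map in space-time is the mechanism of Serre's compensated integrability for gas dynamics \cite{Serre}. Deducing decay from an estimate on one time window follows \cite{AAMN,CLW}, and the Gaussian comparison behind \eqref{gauss} also appears in \cite{LL2}.

\section{Classical facts}

We use It\^o's formula and the basic properties of relative entropy: nonnegativity, the chain rule, lower semicontinuity, and monotonicity under Markov kernels. We also use Gross's theorem \cite{Gross} that $\kappa$ satisfies \eqref{lsi} with constant $1$, and the following three facts.

\smallskip
\noindent\textbf{(A) Optimal transport.}
Let $\sigma_0,\sigma_1$ be probability densities on $\R^n$ with finite second moments. There is a convex function $\varphi$ whose gradient $T$ pushes $\sigma_0$ to $\sigma_1$. For any such $\varphi$,
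\[
\int|z-T(z)|^2\sigma_0(z)\ud z=W_2^2(\sigma_0,\sigma_1),
\qquad \sigma_0=\sigma_1(T)\det G\quad\sigma_0\text{-a.e.},
\]
where $G\ge0$ is the density of the absolutely continuous part of the Hessian measure of $\varphi$. These results are due to Brenier and McCann; see \cite[Theorems 2.12 and 4.8]{V1}. Also, $W_2^2$ is jointly convex: its value at two mixtures with the same weights is at most the average of its values at the components \cite[Theorem 4.8]{V2}.

\smallskip
\noindent\textbf{(B) Integrability.}
Since $U$ is convex and $e^{-U}$ is integrable, $U$ grows at least linearly. Hence $\mu$ has moments of all orders, and the energy $\mathcal E=U(x)+|v|^2/2$ has compact sublevel sets. Moreover,
\begin{equation}\label{int}
\int(1+|x|^2)\,|\nabla U|\ud\mu_x<\infty .
\end{equation}
This is obvious when $\nabla U$ grows polynomially, as in \cite{Lu}. In general, maximizing $\nabla U(x)\cdot(y-x)\le U(y)-\min U$ over $|y|\le1$ gives $|\nabla U|\le x\cdot\nabla U+C$. By the divergence theorem, $\int_{|x|\le R}(1+|x|^2)\,x\cdot\nabla U\ud\mu_x\le\int(d+(d+2)|x|^2)\ud\mu_x$ for every $R$, and \eqref{int} follows.

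\smallskip
\noindent\textbf{(C) The dynamics.}
The generator of \eqref{sde} is $\La+\gamma\Ls$, where
\[
\La=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad \Ls=\Delta_v-v\cdot\nabla_v
\]
are formally antisymmetric and symmetric in $L^2(\mu)$, respectively. The process does not explode, because $(\La+\gamma\Ls)\mathcal E\le\gamma d$, and it leaves $\mu$ invariant.\footnote{This standard fact needs no growth condition. Replace $\La$ by $\chi_R\La$, with $\chi_R$ as in Step 1 below. The new operator is still antisymmetric and the new drift has bounded derivatives, so the new diffusion preserves $\mu$. It agrees with \eqref{sde} until $|\mathcal E|$ reaches $R$. Let $R\to\infty$.}
If $p_0\ll\mu$, the density $g_t=\mathrm dp_t/\mathrm d\mu$ is a distributional solution of
\begin{equation}\label{pde}
\partial_tg+\La g=\gamma\Ls g .
\end{equation}
The vector fields $Y=\partial_t+\La+\gamma v\cdot\nabla_v$, $\partial_{v_i}$ and $[\partial_{v_i},Y]=\partial_{x_i}+\gamma\partial_{v_i}$ span $\R^{1+2d}$. So $g$ is smooth on $(0,\infty)\times\R^{2d}$ by H\"ormander's theorem \cite{Hor}. We use this only to justify the usual entropy dissipation inequality, and we need no bounds on the derivatives of $g$.

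\section{A static inequality}

For matrices write $M:N=\tr(M^{\mathsf T}N)$. For a symmetric positive definite $n\times n$ matrix $M$ put
\[
\Psi(M)=\tr M-n-\log\det M\ge0 .
\]
When $M$ is the identity and $b=-\nabla\log r$, the next lemma is the HWI inequality of \cite{OV} for a log-concave measure.

\begin{lemma}\label{hwi}
Let $\Omega\subset\R^n$ be open and convex, and let $\nu=e^{-\Phi}\ud z$ be a probability measure on $\Omega$, with $\Phi\in C^1(\Omega)$ convex and $\int(1+|z|^2)(1+|\nabla\Phi|)\ud\nu<\infty$. Let $\sigma=r\nu$ be a probability measure with $r$ bounded. Let $M\in L^1(\sigma)$ be a field of symmetric positive definite matrices and $b\in L^2(\sigma)$ a vector field. Suppose that
\begin{equation}\label{ibp}
\int M:D\xi\ud\sigma=\int(\nabla\Phi+b)\cdot\xi\ud\sigma
\end{equation}
for every smooth $\xi:\R^n\to\R^n$ with bounded Jacobian $D\xi$. Then
\[
\Ent(\sigma\mid\nu)\le\int\Psi(M)\ud\sigma+\|b\|_{L^2(\sigma)}\,W_2(\sigma,\nu).
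\]
\end{lemma}

\begin{proof}
For large $R$, let $c_R=\nu(|z|\le R)$ and let $\nu_R$ be $\nu$ conditioned on $\{|z|\le R\}$. By (A), some $T=\nabla\varphi$ with $\varphi$ convex pushes $\sigma$ to $\nu_R$. We may take $\varphi$ to be $R$-Lipschitz on all of $\R^n$. Indeed, replacing $\varphi$ by the supremum of its affine minorants with slope of norm at most $R$ leaves $T$ unchanged $\sigma$-a.e.

With $G$ as in (A), we have $c_R\,r\,e^{-\Phi}=e^{-\Phi(T)}\det G$ $\sigma$-a.e. In particular $G$ is positive definite $\sigma$-a.e. Take logarithms, and use the convexity of $\Phi$ and the inequality $\Psi(M^{1/2}GM^{1/2})\ge0$:
\begin{equation}\label{point}
\begin{aligned}
\log r+\log c_R&=\Phi-\Phi(T)+\log\det G\\
&\le\nabla\Phi\cdot(z-T)+M:G-\tr M+\Psi(M).
\end{aligned}
\end{equation}

Let $T_\varepsilon$ be a standard mollification of $T$. Then $|T_\varepsilon|\le R$, and $DT_\varepsilon$ is bounded and positive semidefinite. By Lebesgue's differentiation theorem for measures, $T_\varepsilon\to T$ and $DT_\varepsilon\to G$ a.e.\ as $\varepsilon\to0$. Taking $\xi=z-T_\varepsilon$ in \eqref{ibp} gives
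\[
\int M:DT_\varepsilon\ud\sigma=\int\bigl[\tr M-(\nabla\Phi+b)\cdot(z-T_\varepsilon)\bigr]\ud\sigma .
\]
Since $M:DT_\varepsilon\ge0$, Fatou's lemma applies on the left. Dominated convergence applies on the right. Hence
\[
\int\bigl[\nabla\Phi\cdot(z-T)+M:G-\tr M\bigr]\ud\sigma
\le-\int b\cdot(z-T)\ud\sigma\le\|b\|_{L^2(\sigma)}\,W_2(\sigma,\nu_R).
\]
Integrate \eqref{point} against $\sigma$, insert this bound, and let $R\to\infty$. Then $c_R\to1$, and $W_2(\nu_R,\nu)\to0$ because $\nu$ has a finite second moment.
\end{proof}

\section{Proof of Theorem \ref{main}}

The process $(\sqrt\rho\,X_{t/\sqrt\rho},V_{t/\sqrt\rho})$ solves \eqref{sde} with potential $U(\cdot/\sqrt\rho)$ and friction $\Gamma$. Its spatial equilibrium satisfies \eqref{T2} with constant $1$, and relative entropy is unchanged by the rescaling. So we assume $\rho=1$ and $\gamma=\Gamma$.

Until Step 4 we also assume $c\le g_0\le C$ for some positive constants $c,C$. Since $\mu$ is invariant, $c\le g_t\le C$ for all $t$. Let $q_t\mu_x$ be the law of $X_t$, and let $\eta_{t,x}$ be the law of $V_t$ given $X_t=x$. The function $H(t)=\Ent(p_t\mid\mu)$ is nonincreasing. By the chain rule $H=H_x+H_v$, where
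\[
H_x(t)=\Ent(q_t\mu_x\mid\mu_x),\qquad H_v(t)=\E\Ent(\eta_{t,X_t}\mid\kappa).
\]
We will show that $(1+2\theta)H(4)\le H(0)$.

\subsection*{Step 1: Entropy dissipation}
By \eqref{pde}, for $t>0$,
\[
(\partial_t+\La-\gamma\Ls)(g\log g)=-\gamma|\nabla_vg|^2/g .
\]
Fix $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[-1,1]$. The function $\chi_R=\chi(\mathcal E/R)$ has compact support, $\La\chi_R=0$, and $\Ls\chi_R=O((1+|v|^2)/R)$. Integrate the identity against $\chi_R\ud\mu\ud t$ over $s\le t\le4$, where $s>0$, and let $R\to\infty$. Since $g\log g$ is bounded, Fatou's lemma gives
\[
\gamma\int_s^4\!\!\int\frac{|\nabla_vg_t|^2}{g_t}\ud\mu\ud t\le H(s)-H(4)\le H(0)-H(4).
\]
By Gross's inequality applied to each $\eta_{t,x}$, the inner integral is at least $2H_v(t)$. Letting $s\downarrow0$, we obtain
\begin{equation}\label{diss}
2\gamma\int_0^4H_v\ud t\le H(0)-H(4).
\end{equation}

\subsection*{Step 2: Time as a position coordinate}
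On $[0,4]$ put
\[
f(t)=t(4-t),\qquad w=f^2\Big/\int_0^4f^2\ud t,\qquad \beta=\gamma-\frac{w'}{w}=\gamma-\frac{2f'}{f}.
\]
On $\Omega=(0,4)\times\R^d$ let $\nu=w\ud t\otimes\mu_x$. Its potential $\Phi(t,x)=-\log w(t)+U(x)$ is convex, with $\nabla\Phi=(-w'/w,\nabla U)$. The integrability condition of Lemma~\ref{hwi} holds by (B) and because $w'$ is bounded.

Let $\tau$ have density $w$ and be independent of the process, and let $\sigma$ be the law of $(\tau,X_\tau)$. Its density with respect to $\nu$ is the bounded function $q_t(x)$. Therefore
\[
A:=\Ent(\sigma\mid\nu)=\int_0^4wH_x\ud t .
\]
The measures $\sigma$ and $\nu$ are the mixtures of $\delta_t\otimes q_t\mu_x$ and $\delta_t\otimes\mu_x$ with weight $w$. By the convexity of $W_2^2$ and \eqref{T2},
\begin{equation}\label{W}
W_2^2(\sigma,\nu)\le\int_0^4w\,W_2^2(q_t\mu_x,\mu_x)\ud t\le2A .
\end{equation}

Let $m(t,x)$ and $\Sigma(t,x)$ be the mean and covariance of $\eta_{t,x}$. They are finite, and $\Sigma$ is positive definite, because $\eta_{t,x}$ has a bounded density with respect to $\kappa$. Write $u=(1,v)\in\R^{1+d}$ and define
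\[
M=\int uu^{\mathsf T}\,\eta_{t,x}(\mathrm dv)=\begin{pmatrix}1&m^{\mathsf T}\\ m&\Sigma+mm^{\mathsf T}\end{pmatrix},
\qquad b=(0,\beta m).
\]
Since $\det M=\det\Sigma$, we have $\Psi(M)=|m|^2+\Psi(\Sigma)$. Comparing $\eta_{t,x}$ with the Gaussian of the same mean and covariance gives
\[
0\le\Ent\bigl(\eta_{t,x}\mid N(m,\Sigma)\bigr)=\Ent(\eta_{t,x}\mid\kappa)-\tfrac12\bigl(|m|^2+\Psi(\Sigma)\bigr).
\]
Thus $|m|^2\le\Psi(M)\le2\Ent(\eta_{t,x}\mid\kappa)$, and so
\begin{equation}\label{gauss}
\int\Psi(M)\ud\sigma\le2\int_0^4wH_v\ud t,\qquad
\|b\|_{L^2(\sigma)}^2\le2\int_0^4\beta^2wH_v\ud t .
\end{equation}
The last integral is finite because $\beta^2w$ and $H_v$ are bounded. Also $\int\tr M\ud\sigma=1+\E|V_\tau|^2<\infty$.

We now check \eqref{ibp}. Let $\xi=(\xi^0,\xi^x):\R^{1+d}\to\R\times\R^d$ be smooth with bounded Jacobian, and put $F(t,x,v)=w(t)\,\xi(t,x)\cdot u$. Then
\begin{align*}
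(\partial_t+\La+\gamma\Ls)F
&=w\,uu^{\mathsf T}:D\xi+w'\,(\xi^0+v\cdot\xi^x)-w\,(\nabla U+\gamma v)\cdot\xi^x\\
&=w\,\bigl[uu^{\mathsf T}:D\xi-\nabla\Phi\cdot\xi-\beta\,v\cdot\xi^x\bigr].
\end{align*}
This function and $|\nabla_vF|^2$ are integrable against $p_t\ud t$ on $[0,4]$, by (B), the bound $p_t\le C\mu$, and the linear growth of $\xi$. Since $F$ vanishes at $t=0$ and $t=4$, It\^o's formula shows that the bracket, evaluated at $(\tau,X_\tau,V_\tau)$, has mean zero. Conditioning on $(\tau,X_\tau)$ gives \eqref{ibp}.

Lemma~\ref{hwi} and \eqref{W} now yield
\[
A\le\int\Psi(M)\ud\sigma+\|b\|_{L^2(\sigma)}\sqrt{2A}
\le\int\Psi(M)\ud\sigma+\|b\|_{L^2(\sigma)}^2+\frac A2 .
\]
By \eqref{gauss}, $A\le\int_0^4(4+4\beta^2)wH_v\ud t$. Add $\int_0^4wH_v\ud t$ to both sides and multiply by $\int_0^4f^2\ud t$:
\begin{equation}\label{key}
\int_0^4f^2H\ud t\le\int_0^4\bigl[5f^2+4(\gamma f-2f')^2\bigr]H_v\ud t .
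\end{equation}

\subsection*{Step 3: The constants}
Put $a=\sqrt{\gamma/(12\theta)}$. The two bounds on $\theta$ say that $a\ge1$ and $\gamma\le\sqrt3\,a$, so $\gamma\le\frac74a$. Since $(f')^2=16-4f$, we have $2|f'|\le2+\frac12(f')^2=10-2f$. Hence $|\gamma f-2f'|\le a(10-f/4)$, and
\[
5f^2+4(\gamma f-2f')^2\le a^2\bigl[5f^2+(20-f/2)^2\bigr]\le404\,a^2\le\frac{34\gamma}{\theta}.
\]
The middle inequality holds because the bracket is convex in $f\in[0,4]$, with endpoint values $400$ and $404$. On the other hand, $\int_0^4f^2\ud t=512/15>34$, and $H\ge H(4)$ on $[0,4]$. So \eqref{key} and \eqref{diss} give
\[
H(4)\le\frac\gamma\theta\int_0^4H_v\ud t\le\frac{H(0)-H(4)}{2\theta},
\]
that is, $(1+2\theta)H(4)\le H(0)$. The bounds $c\le g_t\le C$ persist, so we can restart at times $4,8,\dots$. As $H$ is nonincreasing, $H(t)\le(1+2\theta)^{-\lfloor t/4\rfloor}H(0)$. This is the first inequality in \eqref{decay}.

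For the second, note that $\theta^2\le1/48$, so $\theta<1$. Now use $\lfloor t/4\rfloor\ge t/4-1$ together with
\[
1+2\theta\le\frac{1+\theta}{1-\theta},\qquad
\log(1+2\theta)=\int_1^{1+2\theta}\frac{\mathrm dy}{y}\ge\frac{2\theta}{1+\theta},
\]
where the last step is Jensen's inequality.

\subsection*{Step 4: General initial data}
Let $p_0=g_0\mu$ have finite entropy. Put $h_k=\min\{\max\{g_0,1/k\},k\}$ and $p_0^k=h_k\mu/\int h_k\ud\mu$. Since $h_k$ lies between $g_0$ and $1$, we have $h_k\le1+g_0$ and $|h_k\log h_k|\le1+|g_0\log g_0|$. By dominated convergence, $p_0^k\to p_0$ in total variation and $\Ent(p_0^k\mid\mu)\to\Ent(p_0\mid\mu)$. The corresponding laws $p_t^k$ converge to $p_t$ in total variation, so $\Ent(p_t\mid\mu)\le\liminf_k\Ent(p_t^k\mid\mu)$. We have proved \eqref{decay} for each initial law $p_0^k$, so it holds for $p_0$. \qed

\end{document}
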